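\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
{\large\bf Reversible cores in real-analytic maps and in generic families.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gonchenko and Turaev proved that the symmetric elliptic orbits of a $C^r$-generic reversible surface map, $r\leq\infty$, are reversible cores, i.e., attractors and repellers at the same time. We extend this theorem in two directions. First, any finite collection of symmetric elliptic orbits of a real-analytic reversible map can be turned into reversible cores by an arbitrarily small analytic perturbation. Second, in a generic smooth family with any number $k$ of parameters, and for every parameter value, all KAM-curves and all Lyapunov stable symmetric elliptic orbits are reversible cores. An elliptic orbit in such a family can be unstable only at a resonance of order at most $2k+2$, and this bound is sharp.
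\end{abstract}

\section{Introduction}
{\em Reversible cores.}
Near a typical symmetric elliptic periodic orbit, a reversible map of a surface looks conservative, because invariant curves fill most of the area \cite{Sevr}. The gaps between these curves can behave quite differently. Gonchenko, Lamb, Rios and Turaev \cite{GLRT} showed that, generically, elliptic orbits and KAM-curves are limits of sinks and sources. Gonchenko and Turaev \cite[Theorem 3]{GT} then obtained a stronger conclusion for elliptic orbits. For a $C^r$-generic reversible map, $r=1,\dots,\infty$, each of them has arbitrarily small absorbing neighbourhoods, both for the map and for its inverse. Thus it is stable under permanently acting perturbations in both directions of time. They called chain-transitive sets with this property {\em reversible cores}.

The models which motivated this notion are analytic and depend on parameters. The theorem of \cite{GT} covers neither feature, and our aim is to treat both.

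\bigskip

{\em Analytic maps.}
The proof in \cite{GT} begins by cutting off the remainder of the normal form, which makes the map integrable near the orbit. This cannot be done by an analytic perturbation. The creation of the required degenerate resonance in the analytic class was left as a conjecture in \cite{GLRT}. The sinks and sources found there for analytic maps come from homoclinic tangencies and do not give absorbing domains around the orbit.

We prove (Section \ref{an}, Theorem 1) that {\em any finite collection of symmetric elliptic orbits becomes a collection of reversible cores after a $C^\omega$-small perturbation}. If the multipliers are Diophantine, the perturbation is small in a fixed complex neighbourhood of the surface and keeps any given finite jet of the map along the orbits.

\bigskip

{\em Families of maps.}
A generic property may fail for almost all parameter values in a generic family. For instance, a generic elliptic orbit has a Liouville rotation number. We show (Section \ref{fam}, Theorem 2) that for reversible cores no parameter values have to be discarded: {\em in a generic $C^\infty$ family with $k$ parameters, for every parameter value, a symmetric elliptic orbit is a reversible core if and only if it is Lyapunov stable}. Every KAM-curve is a reversible core as well. So near an elliptic orbit with non-zero twist there are uncountably many cores, and they fill a set of positive area.

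Theorem 3 says that, in every class $C^r$, the only possible exceptions among elliptic orbits are resonances of order at most $2k+2$. For $k=0$ there are no such elliptic orbits, and we recover the theorem of \cite{GT}. For $r\geq 2k+2$, each order from $3$ to $2k+2$ does produce an unstable orbit in an open set of families.

\bigskip

{\em The method and its limits.}
Our absorbing domains come from an invariant circle that carries alternating sinks and sources. Such a circle is present in the model flow of \cite{GT}. We observe in Section \ref{rig} that only the linearization along the circle matters, so integrability is not needed. The idea of turning a KAM-circle to a rational rotation angle, both in families and in the analytic class, is due to Asaoka \cite{As}, who used it to create many periodic points of area-preserving maps; see also \cite{Be}.

The main difficulty in the analytic case is that infinitely many perturbations must be made, closer and closer to the orbit, without losing the complex domain. We make all of them along one singular complex curve, the union of the two invariant discs given by P\"oschel's theorem \cite{Po86} (cf. \cite{St}). The remainder of the normal form is divisible by a high power of the equation $zw$ of this curve. Replacing a factor $(zw)^2$ in it by $(zw-c)^2$ splits off an exact invariant circle $|z|^2=c$ and leaves the singular curve intact for the next step.

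In Theorem 1 the complex neighbourhood depends on the map and on the chosen orbits. We do not prove genericity in a complex neighbourhood prescribed in advance, nor do we treat all elliptic orbits of an analytic map at once.

\section{Rigid circles and absorbing domains}\label{rig}

\subsection{Definitions.}
Let $M$ be a closed surface and $g$ a $C^\infty$ involution of $M$. We write compositions as products, and $X^t$ denotes the flow of a vector field $X$. A diffeomorphism $f$ is {\em reversible} if $gfg=f^{-1}$, i.e., if $fg$ is an involution. An open set $U$ is an {\em absorbing domain} of $f$ if $f(\overline U)\subset U$. As in \cite{GT},
\begin{itemize}
\item a compact chain-transitive invariant set is a {\em reversible core} if it has arbitrarily small neighbourhoods which are absorbing domains of $f$, and arbitrarily small neighbourhoods which are absorbing domains of $f^{-1}$.
\end{itemize}
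In particular, a reversible core is Lyapunov stable.

We deal with sets $\Lambda=C\cup fC\cup\dots\cup f^{m-1}C$, where $C$ is a point or a circle, these $m$ sets are disjoint, $f^mC=C$, and $g\Lambda=\Lambda$. We then call $C$ {\em symmetric of period} $m$. We have $gC=f^jC$ for some $0\leq j<m$. The maps
$$T=f^m,\qquad \sigma=gf^j$$
preserve $C$ and satisfy $\sigma^2=id$, $\sigma T\sigma=T^{-1}$.

If $\Lambda$ is chain-transitive, {\em it is a reversible core as soon as $T$ has arbitrarily small absorbing domains around $C$}. Indeed, given such a domain $U$, choose open sets with $T\overline U\subset U_0$, $\overline{U_l}\subset U_{l+1}$ and $U_{m-1}=U$. Then $\bigcup_{l<m}f^lU_l$ is an absorbing domain of $f$ around $\Lambda$, and its image by $g$ is one of $f^{-1}$.

A symmetric periodic point $x_0$ is {\em elliptic} if the eigenvalues of $DT(x_0)$ are not real. They are then $\lambda^{\pm1}$ with $\lambda=e^{i\omega}$. Recall that a local involution $h$ with linear part $\ell$ is conjugated to $\ell$ by the Bochner map $\frac12(id+\ell h)$. Hence there is a complex coordinate near $x_0$ in which $\sigma z=\bar z$ and $Tz=\lambda z+o(|z|)$. For a real function or formal series $\Omega$ we put
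$$N_\Omega(z)=e^{i\Omega(|z|^2)}z,\qquad\mbox{so that}\quad \sigma N_\Omega\sigma=N_{-\Omega}=N_\Omega^{-1}.$$
We call $\lambda$ and $\omega$ {\em Diophantine} if $|\lambda^n-1|^{-1}$ is bounded by a polynomial in $n\geq1$.

\subsection{Reversible perturbations.}
For any diffeomorphism $\chi$ the map
\begin{equation}\label{pert}
f^\chi=\chi^{-1}fg\chi g
\end{equation}
is reversible, because $f^\chi g$ is conjugate to $fg$. Note that $(f^\psi)^\chi=f^{\psi\chi}$.

Let $\chi$ be close to the identity near $C$ and equal to the identity near $f^lC$ for $0<l<m$. Along $m$ iterations that start near $C$, the factor $g\chi g$ acts only once, after the first $j$ steps, and $\chi^{-1}$ acts only at the end. Since $f^{m-j}g=T\sigma$, the maps $\sigma$ and $T$ associated with $f^\chi$ are
\begin{equation}\label{ret}
\sigma'=\sigma,\qquad T'=\chi^{-1}f^{m-j}g\chi gf^j=\chi^{-1}T\sigma\chi\sigma .
\end{equation}

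\subsection{Rigid circles.}
Let $(\varphi,y)$, $\varphi\in\mathbb R/2\pi\mathbb Z$, be smooth coordinates in an annulus around a circle $C=\{y=0\}$. A smooth diffeomorphism $F$ preserving $C$ has the form $(A(\varphi)+O(y),\,D(\varphi)y+O(y^2))$. We call $[F]=(A(\varphi),D(\varphi)y)$ its {\em normal part}. This is the induced map of the normal bundle, so $[F_1F_2]=[F_1][F_2]$.
\begin{itemize}
\item A symmetric periodic circle is {\em rigid}, with rotation angle $\omega$, if in some coordinates $[T]=(\varphi+\omega,y)$ and $[\sigma]=(-\varphi,y)$.
\end{itemize}

\noindent{\bf Lemma 1.} {\em Let $C$ be a rigid circle of $f$ and let $\omega+t=2\pi p/q$. Let $X,Y$ be smooth vector fields on $M$ which vanish together with their first derivatives on $f^lC$, $0<l<m$, and which are given near $C$ by
\begin{equation}\label{XY}
\begin{array}{lll}
X:&\dot\varphi=1+O(y),&\dot y=O(y^2),\\
Y:&\dot\varphi=\cos q\varphi+O(y),\quad&\dot y=-y\sin q\varphi+O(y^2).
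\end{array}
\end{equation}
Put $\chi=X^{-t/2}Y^{-\varepsilon/2}$ with $\varepsilon>0$. Then, for all small $\eta\neq0$, the map $(f^\chi)^m$ takes the graph $\Gamma_\eta=\{y=\eta\sin q\varphi\}$ to a graph which lies strictly below $\Gamma_\eta$ if $\eta>0$, and strictly above it if $\eta<0$.}\\

{\em Proof.} The map $\chi$ preserves all the circles $f^lC$ and acts trivially on their normal bundles for $0<l<m$. So (\ref{ret}) holds for the normal parts. The map $[X^t]$ is the rotation by $t$, and $[Y^\varepsilon]=Y_0^\varepsilon$, where $Y_0=\cos q\varphi\,\partial_\varphi-y\sin q\varphi\,\partial_y$. Both flows are reversed by $[\sigma]$, and $Y_0$ is invariant under the rotation $R$ by $2\pi p/q$. Therefore
$$[T']=Y_0^{\varepsilon/2}R\,Y_0^{\varepsilon/2}=Y_0^\varepsilon R .$$
The graph $\Gamma_\eta$ is $R$-invariant, and at its points
$$Y_0(y-\eta\sin q\varphi)=-\eta(\sin^2q\varphi+q\cos^2q\varphi).$$
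Thus $Y_0$ crosses $\Gamma_1$ downwards everywhere. By linearity in $y$, the image $[T']\Gamma_\eta$ is a graph $y=\eta u(\varphi)$, where $u$ does not depend on $\eta$ and $u(\varphi)<\sin q\varphi$. On $\Gamma_\eta$ the map $T'$ differs from $[T']$ by $O(\eta)$ in $\varphi$ and by $O(\eta^2)$ in $y$, together with the derivatives in $\varphi$. Hence $T'\Gamma_\eta$ is a graph $y=\eta u(\varphi)+O(\eta^2)$. $\square$

\section{Reversible cores in real-analytic maps}\label{an}

In this Section $M$ and $g$ are real-analytic. The space ${\cal R}^\omega_g$ of real-analytic reversible diffeomorphisms carries the usual direct limit topology (see \cite{As}). We only use that a sequence converges in this topology if it converges uniformly in some complex neighbourhood of $M$. Baire's theorem is not available for this topology, so it would not be enough to create one small absorbing domain.\\

\noindent{\bf Theorem 1.} {\em Let $P_1,\dots,P_s$ be symmetric elliptic orbits of $f\in{\cal R}^\omega_g$.

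{\rm(a)} Suppose their multipliers are Diophantine, and let $L\geq2$. Then there are a complex neighbourhood $Q$ of $M$ and maps $f_n\in{\cal R}^\omega_g$, holomorphic in $Q$ and converging to $f$ uniformly in $Q$, such that $f_n$ has the same $L$-jet as $f$ along $P_1,\dots,P_s$ and all these orbits are reversible cores of $f_n$.

{\rm(b)} For arbitrary multipliers, every neighbourhood of $f$ in ${\cal R}^\omega_g$ contains a map for which the continuations of $P_1,\dots,P_s$ are reversible cores.}\\

Embed $M$ analytically in some $\mathbb R^d$, and let $M^{\mathbb C}\subset\mathbb C^d$ be a small complexification. The nearest-point projection to $M$ extends to a holomorphic retraction $\pi$ of a neighbourhood of $M^{\mathbb C}$ onto $M^{\mathbb C}$. For small $\delta$ the tube $G_\delta=\{x\in M^{\mathbb C}:|{\rm Im}\,x|<\delta\}$ is a Stein manifold. A holomorphic object is called {\em real} if it commutes with the complex conjugation.

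We use Cartan's Theorems A and B \cite{GR} in the following form. Let $\cal J$ be a coherent sheaf of ideals on a Stein manifold. Then global sections generate $\cal J$ at each point, and every holomorphic function or vector field given near the zero set of $\cal J$ is congruent modulo $\cal J$ to a global one. If the data are real, we make the extension real by averaging it with its conjugate.

Until the end of Section \ref{split} we consider one orbit $P\ni x_0$ with a Diophantine multiplier $\lambda$.

\subsection{The invariant cross and the space of perturbations.}
Complexify the coordinates $(z,\bar z)$ near $x_0$ to $(z,w)$. The conjugation becomes $(z,w)\mapsto(\bar w,\bar z)$, and $\sigma(z,w)=(w,z)$. We write $I=zw$.

The equation $T\gamma(\zeta)=\gamma(\lambda\zeta)$ has a unique formal solution $\gamma(\zeta)=(\zeta,0)+O(\zeta^2)$. By P\"oschel's theorem \cite{Po86}, it converges if $|\lambda^n-\lambda^{\pm1}|^{-1}$, $n\geq2$, grow at most polynomially, which is our case. By reversibility and uniqueness, $\gamma$ has real Taylor coefficients. So the change of coordinates $(z,w)\mapsto\gamma(z)+\sigma\gamma(w)$ is real and commutes with $\sigma$. After this change
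\begin{equation}\label{cross}
T(z,0)=(\lambda z,0),\qquad T(0,w)=(0,\lambda^{-1}w).
\end{equation}
Put
$$Z_\rho=\{zw=0,\ |z|\leq\rho,\ |w|\leq\rho\},\qquad {\cal Z}_\rho=\bigcup_{l=0}^{m-1}f^lZ_\rho .$$
Fix a small $\rho_0$. For $\rho\leq\rho_0$ this union of crosses is disjoint, is invariant under $f$, $g$ and the conjugation, and meets $M$ only in $P$.\\

\noindent{\bf Lemma 2.} {\em There are $\rho\in(0,\rho_0)$ and a compact neighbourhood $K$ of $M$ in $M^{\mathbb C}$, with a basis of conjugation-invariant Stein neighbourhoods, such that $K\cap{\cal Z}_{\rho_0}={\cal Z}_\rho$.}\\

{\em Proof.} Take $\delta$ so small that $G_\delta$ misses the boundary circles of ${\cal Z}_{\rho_0}$. Then ${\cal Z}_{\rho_0}\cap G_\delta$ is a closed analytic curve in $G_\delta$. Choose $\rho$ with ${\cal Z}_\rho\subset G_{\delta/2}$. The function equal to $(z+w)\circ f^{-l}$ on the $l$-th cross extends from this curve to a real holomorphic function $F$ on $G_\delta$, and $F=0$ on $P$.

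By Theorem A, finitely many real holomorphic functions vanish on the curve and have no common zero in $M\setminus P$. A small multiple $E$ of the sum of their squares satisfies $0<E\leq1$ on $M\setminus P$. The functions $F_n=F(1-E)^n$ equal $F$ on the curve and tend to zero uniformly on $M$. Fix $n$ with $|F_n|<\rho$ on $M$ and put
$$K=\{x\in G_\delta:\ |{\rm Im}\,x|\leq\delta/2,\ |F_n(x)|\leq\rho\}.$$
Relaxing the two inequalities to slightly weaker strict ones gives the Stein neighbourhoods. $\square$\\

From now on $K$ and $\rho$ are fixed. Let $\cal I$ be the ideal of the union of crosses; near $Z_\rho$ it is generated by $I$. For a small $\kappa>0$,
\begin{itemize}
\item let $\cal E$ be the set of real holomorphic maps $\psi$ from a neighbourhood of $K$ to $M^{\mathbb C}$ such that $\|\psi-id\|_K<\kappa$ and $\psi\equiv id \pmod{{\cal I}^L}$ near ${\cal Z}_\rho$.
\end{itemize}
Here $\|\cdot\|_K$ is the supremum norm, and the neighbourhood may depend on $\psi$. Let $\overline{\cal E}$ be the closure of $\cal E$ in this norm. By the Cauchy estimates, if $\kappa$ is small, all the maps $f^\psi$, $\psi\in\overline{\cal E}$, belong to ${\cal R}^\omega_g$, are holomorphic in one neighbourhood $Q$ of $M$, and depend continuously on $\psi$ in the supremum norm on $Q$. They have the same $L$-jet as $f$ along $P$.

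If $\psi\in\cal E$, then $\psi$ has the 1-jet of the identity along ${\cal Z}_\rho$, so it is invertible near ${\cal Z}_\rho$. Hence the germ of $f^\psi$ at $P$ extends to a neighbourhood of ${\cal Z}_\rho$, where $f^\psi\equiv f\pmod{{\cal I}^L}$.

\subsection{Normal form along the cross.}
Fix $\psi\in\cal E$, and let $T$ and $\sigma$ now refer to $f^\psi$. The Bochner map of $\sigma$ is congruent to the identity modulo $I^L$. Using it as a change of coordinates near $Z_\rho$, we have again $\sigma(z,w)=(w,z)$ and (\ref{cross}). The point of the next lemma is that $\rho$ does not decrease.\\

\noindent{\bf Lemma 3.} {\em For every $n\geq2$ there is a real holomorphic change of coordinates near $Z_\rho$, which commutes with $\sigma$ and is the identity on the cross, after which $T\equiv N_\Omega\pmod{I^n}$ for a real polynomial $\Omega$.}\\

{\em Proof.} By the formal normal form theorem for reversible maps \cite{Sevr}, there is a real formal map $\hat\Phi$, tangent to the identity and commuting with $\sigma$, such that $T\hat\Phi=\hat\Phi N_{\hat\Omega}$ with a real series $\hat\Omega$. Write $\hat\Phi=\sum_l\Phi_l(z)w^l$. Let $\cal H$ be the space of functions holomorphic near the closed disc $|z|\leq\rho$. We claim that the components of every $\Phi_l$ belong to $\cal H$.

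If $b\in\cal H$ and $p\in\mathbb Z$, then every formal solution of
\begin{equation}\label{coh}
u(\lambda z)-\lambda^pu(z)=b(z)
\end{equation}
belongs to $\cal H$, because $u_\nu=b_\nu/(\lambda^\nu-\lambda^p)$ for $\nu\neq p$ and $\lambda$ is Diophantine.

By (\ref{cross}) and the uniqueness of $\gamma$, we have $\Phi_0(z)=(z,0)$. For $l\geq1$, the coefficients of $w^l$ in the conjugacy equation give
\begin{equation}\label{hom}
DT(z,0)\,\Phi_l(z)-\lambda^{-l}\Phi_l(\lambda z)=B_l(z).
\end{equation}
Here $B_l$ is a polynomial in $z$, in derivatives of $T$ at $(z,0)$, and in $\Phi_0,\dots,\Phi_{l-1}$ and their derivatives at $z$ and $\lambda z$. By induction, its components are in $\cal H$. The matrix $DT(z,0)$ is upper triangular with the diagonal $(\lambda,D(z))$, where $D$ has no zeros and $D(0)=\lambda^{-1}$. Solve $v(\lambda z)-v(z)=\log(\lambda D(z))$ with $v\in\cal H$, $v(0)=0$. If we write the second component of $\Phi_l$ as $e^vu$, the second row of (\ref{hom}) becomes (\ref{coh}) with $p=l-1$. The first row is then (\ref{coh}) for the first component, with $p=l+1$. This proves the claim. The second component of $B_1$ is zero, so the second component of $\Phi_1$ equals $e^v$.

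Let $\Phi$ be the sum of those monomials $z^\alpha w^\beta$ of $\hat\Phi$ for which $\min(\alpha,\beta)<n$. By the claim and the symmetry, $\Phi$ is holomorphic near $Z_\rho$. It is real, commutes with $\sigma$, and is the identity on the cross. Its Jacobian equals $e^{v(z)}$ on one disc and $e^{v(w)}$ on the other, so $\Phi$ is biholomorphic near $Z_\rho$. Let $\Omega$ be the truncation of $\hat\Omega$ at degree $n-1$. The Taylor series of $T\Phi-\Phi N_\Omega$ at zero is divisible by $z^nw^n$. By analytic continuation along the two discs, the same divisibility holds near all of $Z_\rho$. $\square$

\subsection{Splitting a rigid circle off the cross.}\label{split}

\noindent{\bf Lemma 4.} {\em Every $\psi\in\cal E$ can be approximated in $\|\cdot\|_K$ by maps $\psi'\in\cal E$ such that $(f^{\psi'})^m$ has an absorbing domain around $x_0$ inside any given neighbourhood of $x_0$.}\\

{\em Proof.} We first construct a local perturbation with a rigid circle, then make it global, and then apply Lemma 1.

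Take the coordinates of Lemma 3 with $n=L+2$ and put
$$H=\textstyle\frac12\left(N_{-\Omega/2}+\sigma N_{-\Omega/2}T\sigma\right).$$
Since $T\sigma$ is an involution and $\sigma$ is linear, $HT\sigma=\sigma H$. Since $T\equiv N_\Omega$, we have $H=N_{-\Omega/2}+I^{L+2}\Theta$ with $\Theta$ holomorphic near $Z_\rho$. In particular, $H$ is invertible near $Z_\rho$, and $T=H^{-1}\sigma H\sigma$. For small complex $c$ define
\begin{equation}\label{Hc}
H_c=N_{-\Omega/2}+I^L(I-c)^2\,\Theta .
\end{equation}
Let $\chi_c=H^{-1}H_c$ near $Z_\rho$, and $\chi_c=id$ near the other crosses. Then $\chi_0=id$ and $\chi_c\equiv id\pmod{{\cal I}^L}$. The map $F_c=f^{\psi\chi_c}$ is defined near ${\cal Z}_\rho$ and is reversible. By (\ref{ret}), it has the same involution $\sigma$, and its return map is $H_c^{-1}\sigma H_c\sigma$.

For small $c>0$, consider the real circle $C=\{w=\bar z,\ I=c\}$. By (\ref{Hc}), $H_c$ has the same 1-jet along $C$ as $N_{-\Omega/2}$. So the return map has the same 1-jet along $C$ as $N_\Omega$. Thus $C$ is a rigid circle of $F_c$, with the coordinates $\varphi=\arg z$, $y=I-c$ and the rotation angle $\Omega(c)$.

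To make this perturbation global, define $J_c=(I-c)\circ F_c^{-l}$ near the $l$-th cross, $0\leq l<m$. The function $J_0$ generates $\cal I$, and for $c>0$ the function $J_c$ vanishes on all the circles $F_c^lC$. Let $W$ be a disjoint union of conjugation-invariant neighbourhoods of the crosses $f^lZ_\rho$. Take it so small that everything above is defined near $\overline W$ for small $c$, and the zeros of $J_0$ in $\overline W$ lie in ${\cal Z}_{\rho_0}$. By Lemma 2, $J_0$ has no zeros on $K\cap\partial W$. Hence there are a conjugation-invariant Stein neighbourhood $S$ of $K$, on which $\psi$ is defined, and a disc $\Delta$ centred at $c=0$, such that $J_0J_c\neq0$ on $(S\cap\partial W)\times\Delta$. The zero set of $J_0^LJ_c^2$ in $(S\cap W)\times\Delta$ is therefore closed in $S\times\Delta$. So this function generates a coherent sheaf of ideals $\cal J$ on $S\times\Delta$, trivial outside its zero set.

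By Theorem B, the $\mathbb C^d$-valued holomorphic function $(\psi\chi_c-\psi)/c$ is congruent modulo $\cal J$ to a real holomorphic function $\xi$ on $S\times\Delta$. Put
$$\psi_c=\pi\circ\big(\psi+c\,\xi(\cdot,c)\big).$$
Then $\|\psi_c-\psi\|_K\to0$ as $c\to0$, and $\psi_c\equiv\psi\chi_c\pmod{J_0^LJ_c^2}$. Thus, for small $c>0$, the map $\psi_c$ belongs to $\cal E$ and has the same 1-jet as $\psi\chi_c$ along $\bigcup_lF_c^lC$. This union is invariant under $g$ and $F_c$. The identities
$$\psi_cf^{\psi_c}=fg\psi_cg,\qquad \psi\chi_cF_c=fg\psi\chi_cg$$
now show that $f^{\psi_c}$ and $F_c$ have the same 1-jet along it. So $C$ is a rigid circle of the global map $f^{\psi_c}$.

Fix such a small $c$. The polynomial vector fields
$$\dot z=iz\left(\frac Ic\right)^{L}\quad\mbox{and}\quad
\dot z=z\left(\frac Ic\right)^{L}c^{-q/2}\left(i\,{\rm Re}\,z^q-\frac{I-c}{2c}\,{\rm Im}\,z^q\right)$$
have the form (\ref{XY}) near $C$. Complexify them near $Z_\rho$ and set them equal to zero near the other crosses. By Theorem B, they are congruent modulo $J_0^LJ_c^2$ to real holomorphic vector fields $X$ and $Y$ on $S$. These fields satisfy the assumptions of Lemma 1 and vanish modulo ${\cal I}^L$, so their flows are congruent to the identity modulo ${\cal I}^L$.

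The field $X$ does not depend on $q$. We first choose a small $t$ with $\Omega(c)+t=2\pi p/q$, then take $Y$ for this $q$, and then choose a small $\varepsilon>0$. The map $\psi'=\psi_cX^{-t/2}Y^{-\varepsilon/2}$ is defined near $K$, belongs to $\cal E$, and is as close to $\psi_c$ as we wish. By Lemma 1, for small $\eta>0$ the curve $\Gamma_\eta$ bounds an absorbing disc of $(f^{\psi'})^m$ around $x_0$. Its diameter is $O(\sqrt c)$. $\square$

\subsection{Proof of Theorem 1.}
(a) For several orbits, let ${\cal Z}_\rho$ be the union of the crosses of all of them. Lemma 2 and the definition of $\cal E$ are unchanged. Lemma 4 applies to each orbit: near the crosses of the other orbits we take $\chi_c=id$, zero vector fields, and a generator of $\cal I$ as $J_c$.

For each orbit and each $n$, consider those $\psi\in\overline{\cal E}$ for which $(f^\psi)^m$ has an absorbing domain of diameter less than $1/n$ around $x_0$. This set is open, and it is dense by Lemma 4. The metric space $\overline{\cal E}$ is complete, so the intersection of all these sets is dense. It contains a sequence $\psi_n\to id$, and we take $f_n=f^{\psi_n}$.

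(b) Take $\chi=\pi\circ(id+v)$ with a polynomial map $v$. By interpolation we can arrange that $\chi$ fixes all points of the orbits, and that $D\chi$ is the rotation by $-t_\nu/2$ at one point of $P_\nu$ and the identity at the others. The degree of $v$ is bounded and $v\to0$ as $(t_1,\dots,t_s)\to0$. Formula (\ref{ret}) holds for the derivatives, so the multipliers become $e^{i(\omega_\nu+t_\nu)}$. Thus any open neighbourhood of $f$ contains a map with Diophantine multipliers, and we apply (a) to this map. $\square$

\section{Reversible cores in generic families}\label{fam}

Let ${\cal F}^r_k$ be the space of families $f=(f_a)$, $a\in[0,1]^k$, of reversible diffeomorphisms which are $C^r$ jointly in $(a,x)$. With the $C^r$-topology it is a Baire space. A {\em box} is a closed non-degenerate box in $[0,1]^k$ with rational vertices.
\begin{itemize}
\item A {\em KAM-curve} of a $C^\infty$ map is a rigid circle with a Diophantine angle $\omega$ and non-zero twist: $T=(\varphi+\omega+\tau(\varphi)y,\,y)+O(y^2)$ with $\int\tau\,d\varphi\neq0$.
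\end{itemize}
The form of the $y$-component is not a restriction here. If $[T]=(\varphi+\omega,D(\varphi)y)$ with $D>0$, reversibility gives $D(\varphi)D(-\varphi-\omega)=1$. So $\log D=u(\varphi+\omega)-u(\varphi)$ with a smooth even $u$, and one replaces $y$ by $e^{-u}y$.\\

\noindent{\bf Theorem 2.} {\em Let $k\geq0$. For a generic family in ${\cal F}^\infty_k$ and for every $a\in[0,1]^k$:

{\rm(a)} the orbit of every KAM-curve of $f_a$ is a reversible core;

{\rm(b)} a symmetric elliptic orbit of $f_a$ is a reversible core if and only if it is Lyapunov stable.}\\

\noindent{\bf Theorem 3.} {\em Let $k\geq0$ and $1\leq r\leq\infty$.

{\rm(a)} For a generic family in ${\cal F}^r_k$ and for every $a$, each symmetric elliptic orbit of $f_a$ whose multiplier is not a root of unity of order $\leq2k+2$ is a reversible core. For Lebesgue almost every $a$, all symmetric elliptic orbits of $f_a$ are reversible cores.

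{\rm(b)} Let $r\geq2k+2$, and let $g$ be a reflection near some point. For each $q$ with $3\leq q\leq2k+2$, there is a non-empty open subset of ${\cal F}^r_k$ in which every family has, for some $a$, a Lyapunov unstable symmetric elliptic fixed point with a multiplier of order $q$.}

\subsection{Domains bounded by KAM-curves.}
We use the following classical results of KAM theory for reversible $C^\infty$ maps \cite{Po82,Sevr,BHS}; cf. \cite{GLRT}.
\begin{itemize}
\item[(K1)] A KAM-curve persists, with the same $\omega$, under $C^\infty$-small reversible perturbations. In a smooth family, the curve and the coordinates $(\varphi,y)$ depend smoothly on the parameters.
\item[(K2)] A KAM-curve is a limit, from both sides, of KAM-curves of the same period.
\item[(K3)] If the multiplier of a symmetric elliptic point satisfies $\lambda^q\neq1$ for $1\leq q\leq2n+2$, then in suitable coordinates, smooth in the parameters, $\sigma z=\bar z$ and
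\begin{equation}\label{bnf}
T=N_\Omega+O(|z|^{2n+2}),\qquad\Omega(I)=\omega+\Omega_1I+\dots+\Omega_nI^n .
\end{equation}
If $\Omega$ is not constant, the point is surrounded by arbitrarily small KAM-curves, and they fill a set of positive area.
\end{itemize}
Note that (K1) also follows from the smooth translated curve theorem of R\"ussmann and Herman \cite{Bost}. If a graph $\Gamma$ is translated by $b$, then $\sigma\Gamma+b$ is translated by $-b$, so local uniqueness gives $b=0$ and $\sigma\Gamma=\Gamma$.\\

\noindent{\bf Lemma 5.} {\em For a generic family in ${\cal F}^\infty_k$ and every $a$, the orbits of all KAM-curves of $f_a$ are reversible cores. So are the orbits of all symmetric elliptic points surrounded by arbitrarily small KAM-curves.}\\

{\em Proof.} Fix a countable base of $M$. Let $V$ be a finite union of its elements and $E$ a finite union of their closures. For a box $B$, let ${\cal O}={\cal O}(B,E,V,m)$ be the set of families such that, for each $a\in B$, the map $f_a^m$ has an absorbing domain $U$ with $E\subset U\subset V$. Absorbing domains persist and $B$ is compact, so $\cal O$ is open. Its boundary is therefore nowhere dense. There are countably many such sets, so a generic family $f$ lies on none of their boundaries.

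Let $C$ be a curve or a point as in the statement, of period $m$ for $f_{a_0}$. By (K2) or by assumption, any neighbourhood of $C$ contains a closed $f_{a_0}^m$-invariant annulus or disc $D$ which is bounded by KAM-curves and has $C$ in its interior. We take $D$ disjoint from its first $m-1$ images. Choose $E$ and $V$ in the given neighbourhood with $C\subset E\subset{\rm int}\,D$ and $D\subset V$. By (K1), the domain $D$ continues over a neighbourhood of a box $B\ni a_0$, and its continuation still lies in $V$ and contains $E$ in its interior.

Near each boundary curve take $X_a=\partial_\varphi$, and choose a small $t$ with $\omega+t=2\pi p/q$. The same $t$ works for all $a$, since $\omega$ does not depend on $a$. Then take $Y_a=\cos q\varphi\,\partial_\varphi-y\sin q\varphi\,\partial_y$ and a small $\varepsilon>0$. Both fields are cut off outside a thin annulus and outside a neighbourhood of $B$, with disjoint supports for different boundary curves. The resulting family $(f_a^{\chi_a})$ from Lemma 1 is arbitrarily close to $f$.

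For every $a\in B$, Lemma 1 with the appropriate signs of $\eta$ gives curves which are arbitrarily close to the boundary curves and are moved inwards. They bound an absorbing domain between $E$ and $V$. Hence $f\in\overline{\cal O}$. As $f$ is not on the boundary of $\cal O$, we have $f\in\cal O$.

So $f_{a_0}^m$ has arbitrarily small absorbing domains around $C$. The orbit of $C$ is a minimal set, hence chain-transitive. $\square$

\subsection{Orbits without resonances of low order.}
Generic properties of elliptic orbits can be checked locally. Consider the triples $(f,a,x)$ where $x$ is a symmetric elliptic point of $f_a$ of a given period. By the implicit function theorem, each triple has a neighbourhood formed by its continuations over an open set ${\cal U}\subset{\cal F}^\infty_k$ and a box $B$. Any set of triples is covered by countably many such neighbourhoods of its own elements. So it is enough to treat a generic $f\in\cal U$ and all $a\in B$. We take $\cal U$ and $B$ so small that the continuation exists over a neighbourhood of $B$. The local maps $\chi$ used below are understood to be cut off in $z$ and $a$.\\

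\noindent{\bf Lemma 6.} {\em For a generic family in ${\cal F}^\infty_k$ and every $a$, each symmetric elliptic point whose multiplier is not a root of unity of order $\leq2k+2$ is surrounded by arbitrarily small KAM-curves. For almost every $a$, no symmetric elliptic point has a root of unity as its multiplier.}\\

{\em Proof.} Suppose (\ref{bnf}) holds over $B$, and let $b$ be a small real polynomial of degree $\leq n$. By (\ref{ret}), the perturbation with $\chi=N_{-b/2}$ replaces $\Omega$ by $\Omega+b$. The image of a smooth map $B\to\mathbb R^{k+1}$ has measure zero. Therefore, for an open and dense set of families in $\cal U$, any chosen $k+1$ coefficients of $\Omega$ avoid a given vector of values for all $a\in B$.

Near a triple with $\lambda^q\neq1$ for all $q\leq2k+4$, take $n=k+1$ and exclude $\Omega_1=\dots=\Omega_{k+1}=0$. Near a triple whose multiplier $e^{i\omega_0}$ has order $2k+3$ or $2k+4$, take $n=k$ and exclude $\omega-\omega_0=\Omega_1=\dots=\Omega_k=0$. Then (K3) applies to every point in the first statement.

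For a fixed $\omega_0$, the condition that the compact set $\{a\in B:\omega(a)=\omega_0\}$ has measure less than a given positive number is open. It is dense, as we see by taking a constant $b$, because only countably many level sets of $\omega(a)$ have positive measure. This gives the second statement. $\square$

\subsection{Resonant orbits.}
Let $\lambda_0=e^{i\omega_0}$ be a root of unity of order $q\geq3$, and let $Rz=\lambda_0z$. At an elliptic point with this multiplier, the Taylor series of $T^q$ is the time-$q$ map of a unique formal vector field $\hat X$ without constant and linear terms. The {\em multiplicity} of $\hat X$ is the codimension of the ideal generated by its two components in the ring of formal series. We need two known results on planar singularities.
\begin{itemize}
\item[(S1)] If $\hat X$ has finite multiplicity, then either all smooth fields with this Taylor series have a characteristic orbit (an orbit that tends to zero with a definite tangent), or all of them are monodromic (orbits starting near zero make a full turn around it while staying close to it). Among the fields of multiplicity at most $\mu$, the monodromic ones are singled out by a semialgebraic condition on a finite jet. See \cite{Du} and \cite[\S\S 9, 10]{IY}.
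\item[(S2)] In the first case of (S1), any smooth diffeomorphism whose Taylor series is a time-$q$ map of $\hat X$ has a non-constant orbit that tends to zero in forward or in backward time \cite{DRR}.
\end{itemize}

\noindent{\bf Lemma 7.} {\em For a generic family in ${\cal F}^\infty_k$ and every $a$, each Lyapunov stable symmetric elliptic point with the multiplier $\lambda_0$ is surrounded by arbitrarily small KAM-curves.}\\

{\em Proof.} We work over ${\cal U}\times B$, and call $a$ resonant if $\omega(a)=\omega_0$. Given $f\in\cal U$, compose $T_a$ on both sides with the rotation by $(\omega_0-\omega(a))/2$. This gives an auxiliary smooth family $\tilde T_a$ of $\sigma$-reversible germs with the multiplier $\lambda_0$, equal to $T_a$ for resonant $a$. Apply to it the reversible normal form theorem \cite{Sevr,Lamb} and Borel's lemma. We obtain coordinates with $\sigma z=\bar z$ and vector fields $X_a=O(|z|^2)$, all smooth in $a$, such that $X_a$ is $R$-invariant, is reversed by $\sigma$, and $\tilde T_a-RX_a^1$ is flat at $z=0$. For resonant $a$ the Taylor series of $X_a$ is $\hat X$.

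We first show that, generically, the multiplicity is finite for all resonant $a\in B$. This condition is open, since multiplicity is upper semicontinuous and $B$ is compact. To prove density, let $E_N$ be the space of polynomial fields of degree $\leq N$ which are $O(|z|^2)$ and have the above symmetries. By Nakayama's lemma, the multiplicity exceeds $N$ if and only if the $N$-jet lies in a certain algebraic set $W_N\subset E_N$.

Any element of $E_N$ acquires finite multiplicity if we add the field $\dot z=i\bar z^{\,qn-1}$ with $qn-1>N$, because the complexified sum has finitely many zeros. So, for large $N'$, the set $W_{N'}$ meets the preimage of each irreducible component of $W_N$ in a proper algebraic subset. It follows that ${\rm codim}\,W_N\to\infty$. Fix $N$ with ${\rm codim}\,W_N>k$. Then, for almost every $V\in E_N$, the $N$-jet of $X_a+V$ is outside $W_N$ for all $a\in B$. The perturbation with $\chi_a=X_a^{1/2}(X_a+V)^{-1/2}$ does not change the multipliers, and by (\ref{ret}) it replaces $\hat X$ by $\hat X+V$ for resonant $a$. Taking $V$ small proves density.

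If $\hat X$ has finite multiplicity and is not monodromic, (S2) gives an orbit of $T^q$ tending to the point. Applying $\sigma$ if necessary, we may assume that it does so in backward time. The point is then unstable.

It remains to treat the monodromic fields of finite multiplicity. By (S1), they form a countable union of sets $\cal M$ which are closed under convergence of the coefficients. We write $\hat X$ in a fixed chart, translated to the elliptic point. For given $\cal M$ and $n$, consider the following condition on $f\in\cal U$: {\em for every resonant $a\in B$ with $\hat X\in\cal M$, the point lies inside a disc of diameter less than $1/n$ bounded by a KAM-curve}. It is open by (K1) and the compactness of $B$. The lemma will be proved once we show that it is dense.

The involutions $\tilde T_a\sigma$ and $RX^1_a\sigma$ have the same Taylor series. Comparing their Bochner maps, we get $\chi_a$ such that $\chi_a-id$ is flat at zero and $\chi_a^{-1}\tilde T_a\sigma\chi_a=RX_a^1\sigma$. By flatness, cutting $\chi_a-id$ off at a small radius makes it arbitrarily $C^\infty$-small. The corresponding perturbation of $f$ changes no Taylor series at the elliptic point. By (\ref{ret}), after it we have $T_a=RX^1_a$ near zero for all resonant $a\in B$.

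Let $X_a$ be monodromic. Each orbit near zero meets the axis ${\rm Fix}\,\sigma$ at two points, so it is closed. Label these orbits by their points $y$ on the positive half-axis, to which $X_a$ is transverse. Let $\Pi(y)$ be the period, and let $\varphi$ be the time from this half-axis multiplied by $2\pi/\Pi(y)$. The closed orbits are nested and $R$ preserves area, so $R$ maps each of them to itself. It commutes with the flow and has finite order, so it shifts $\varphi$ by a constant. Thus
$$\sigma=(-\varphi,y),\qquad T_a=\left(\varphi+{\rm const}+\frac{2\pi}{\Pi(y)},\ y\right).$$
Since $X_a=O(|z|^2)$, we have $\Pi(y)\to\infty$ as $y\to0$. Hence there are arbitrarily small $y$ for which $\Pi'(y)\neq0$ and the rotation angle is Diophantine. These closed orbits are the required KAM-curves. $\square$

\subsection{Proofs of Theorems 2 and 3.}
Theorem 2 follows from Lemmas 5, 6 and 7, since a reversible core is always Lyapunov stable. Lemmas 5 and 6 also give Theorem 3(a) for $r=\infty$.

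Let $r$ be finite. The space ${\cal F}^\infty_k$ is dense in ${\cal F}^r_k$. Indeed, a $C^r$ involution of $M$ is $C^r$-conjugate to a $C^\infty$ involution $h$ \cite{Pa}. Any involution $h'$ close to $h$ is conjugated to $h$ by the map that sends $x$ to the midpoint of $x$ and $hh'x$ in a smooth $h$-invariant metric. So, locally in $a$, we have $f_ag=\chi_a^{-1}h\chi_a$ with a $C^r$ family $\chi_a$. Two such families differ by maps commuting with $h$, and they are glued over the cube like local sections of any principal bundle. It remains to approximate $\chi_a$ by a $C^\infty$ family.

For given $m$ and $n$, consider the triples $(f,a,x)$ such that $f_a^mx=x$, the orbit of $x$ is symmetric, and the eigenvalues of $Df_a^m(x)$ lie on the unit circle at distance $\geq1/n$ from the roots of unity of order $\leq2k+2$. They form a closed set. Since $[0,1]^k\times M$ is compact, the following condition on $f$ is open: for all such $(a,x)$, the map $f_a^m$ has an absorbing domain of diameter less than $1/n$ around $x$. It holds for generic $C^\infty$ families, so it is dense in ${\cal F}^r_k$. Intersecting over $m$ and $n$ gives the first statement of Theorem 3(a).

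Similarly, consider the compact set of parameters for which $f_a^m$ has a symmetric fixed point with multipliers of order between $3$ and $2k+2$. The condition that its measure is less than $1/n$ is open, and it is dense by Lemma 6. This gives the second statement.

We turn to Theorem 3(b). Take a chart with $gz=\bar z$, and put $n=\lfloor(q-3)/2\rfloor$, so that $n+1\leq k$. Let $a_0,\dots,a_n$ be $n+1$ of the parameters, measured from the centre of the cube. Let $X_a$ be the field
$$\dot z=iz\,(a_0+a_1|z|^2+\dots+a_n|z|^{2n})+i\bar z^{\,q-1},$$
and let $Y$ be the field $\dot z=i\pi z/q$, both multiplied by a radial cut-off function. The maps $Y^1X_a^1Y^1$ form a reversible family, equal to $e^{2\pi i/q}X_a^1$ near zero. For nearby families and small $a$, the reversible normal form at the continuation of this fixed point is
$$e^{2\pi i/q}\left(z\,e^{i(\alpha_0+\alpha_1|z|^2+\dots+\alpha_n|z|^{2n})}+i\alpha\bar z^{\,q-1}+i\beta z|z|^{q-2}\right)+O(|z|^q).$$
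Here the $\alpha_l$ are real, $\beta=0$ for odd $q$, and all coefficients depend continuously on the family and on $a$. For the model family $\alpha_l=a_l$, and $\alpha=1$, $\beta=0$ at $a=0$. By Brouwer's theorem, every sufficiently close family has a parameter value with $\alpha_0=\dots=\alpha_n=0$ and ${\rm Re}\,\alpha-|\beta|>1/2$. For this value and small $z$,
$${\rm Im}\,(f_az)^q-{\rm Im}\,z^q\ \geq\ q\,({\rm Re}\,\alpha-|\beta|)\,|z|^{2q-2}-O(|z|^{2q-1})\ \geq\ |z|^{2q-2}.$$
If an orbit starts with ${\rm Im}\,z^q>0$, then ${\rm Im}\,z^q$ grows by at least a fixed positive amount at each step, until the orbit leaves a fixed neighbourhood of zero. So the fixed point is Lyapunov unstable. $\square$

\end{document}
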